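\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\kbar}{\bar k}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Cor}{Cor}

\newtheorem{lemma}{Lemma}
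\numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Mestre obstruction and quaternionic multiplication]
{The Mestre obstruction for genus 2 curves with quaternionic multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genus 2 curves with quaternionic multiplication are parametrized by
Atkin--Lehner quotients of Shimura curves, and a quaternion algebra
obstructs their descent to the field of moduli. We give a formula for
this algebra for every discriminant and every principal polarization.
We deduce that a non-twisting component of a quaternionic locus carries
only finitely many real genus 2 curves, as predicted by Lin and Yang.
We also construct simple abelian surfaces which have a model over every
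completion of $\Q$ but none over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the fields over which a genus 2
curve with quaternionic multiplication (QM) can be defined.

Let $k$ be a field of characteristic $0$. Suppose $C/\kbar$ is a genus 2
curve with $\Aut(C) \simeq C_2$ whose moduli point is $k$-rational.
Mestre \cite{mestre} attached to $C$ a conic over $k$ which has a point
over an extension $K/k$ exactly when $C$ has a model over $K$. The
quaternion algebra $\Ob(C)$ of this conic is the \emph{Mestre obstruction}.

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant
$D > 1$, let $\calO$ be a maximal order in $B$, and let $X/\Q$ be the
Shimura curve of abelian surfaces with QM by $\calO$. Each
$\mu \in \calO$ with $\mu^2 = -D$ determines a map from $X$ to the moduli
space $\calA_2$ of principally polarized abelian surfaces. The images
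$\frakX_\mu$ are the components of the quaternionic locus of discriminant
$D$. One calls $\mu$ \emph{twisting} if it anticommutes with some
$\chi \in \calO$ whose square is a positive divisor $m$ of $D$. By work of
Rotger \cite{rotger}, $\frakX_\mu$ is birational to the Atkin--Lehner
quotient $Y = X/\langle w_D, w_m \rangle$ if $\mu$ is twisting, and to
$Y = X/\langle w_D \rangle$ if not. Write $(a,b)$ for the quaternion
algebra with anticommuting generators whose squares are $a$ and $b$.

\begin{thm} \label{thm:main}
The Mestre obstruction at the generic point of $\frakX_\mu$ is the
following algebra over $\Q(Y)$.
\begin{enumerate}
\item If $\mu$ is not twisting, it is $(-D,\, mf)$, where
$B \simeq (-D,m)$ and $\Q(X) = \Q(Y)(\sqrt f)$.
\item If $\mu$ is twisting and $m$ is as above, it is $(-Df_D,\, mf_m)$, where
$\Q(X/\langle w_d \rangle) = \Q(Y)(\sqrt{f_d})$ for $d = D, m$.
\end{enumerate}
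\end{thm}

Thus the obstruction can be read off from equations for the cover
$X \to Y$, without knowing any Igusa invariants. Theorem \ref{thm:points}
gives it at each individual point where it is defined, including CM points.

Previously such formulas were obtained one curve at a time, by
parametrizing the Igusa invariants and simplifying Mestre's conic. Baba
and Granath \cite{BG} did this for $D = 6$ and $10$. Lin and Yang
\cite{LY} did it for the components of genus $0$ with $D < 80$. They
observed that the answer had a common shape in all of their non-twisting
examples, and raised the possibility that this holds in general.
Theorem \ref{thm:main}(1) is the general statement, with no restriction on
$D$ or on the genus.

\subsection{Real curves}
On the basis of their computations, Lin and Yang \cite[\S 1]{LY} predicted
that a non-twisting component contains the Jacobians of only finitely many
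genus 2 curves over $\R$. For $D = 14$ they found exactly four. We prove
the prediction together with its converse.

\begin{thm} \label{thm:real}
There are only finitely many isomorphism classes of genus $2$ curves over
$\R$ whose Jacobians lie on $\frakX_\mu$ if and only if $\mu$ is not
twisting.
\end{thm}

In the non-twisting case all of these curves have CM, and we bound the
determinants of their Humbert lattices by $16D^2$
(Proposition \ref{prop:bound}). We also show that the obstruction does not
vanish identically on any component (Corollary \ref{cor:nonzero}).

\subsection{Strategy of proof}
We bypass the coefficients of Mestre's conic by realizing its quadratic
form on the trace zero endomorphisms of the tangent space of $\Jac(C)$.
Endomorphisms of $\Jac(C)$ then supply vectors on which this form takes
constant rational values. The Galois group moves these vectors, so what
descends to $k$ is a twist of a constant form. When the Picard number is
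at least $3$ there are enough such vectors to determine the conic. It is
given by a Galois twist of the refined Humbert invariant
(Theorem \ref{thm:humbert}). On a Shimura curve the twist is governed by
the Atkin--Lehner cover, and this yields Theorem \ref{thm:main}.

The use of the tangent space in descent questions is not new. It appears
in the work of Jordan \cite{jordan} on surfaces whose QM is rational, and
in that of Ribet \cite[\S 5]{ribet} on endomorphism algebras. It also
underlies an argument of Poonen for real multiplication
\cite[Proposition 3.1]{CFM}. The closest earlier result is a descent
theorem of Bruin, Flynn, Gonz\'alez and Rotger \cite[Theorem 4.5]{BFGR},
which treats Galois actions of order $2$ fixing a real quadratic subfield
of $B$. The actions in Theorem \ref{thm:main} fix an imaginary quadratic
field in case (1), and only $\Q$ in case (2). See
Section \ref{sec:compare} for a fuller comparison.

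\subsection{Unpolarized surfaces}
A genus 2 curve with rational moduli which has a model over every
completion of $\Q$ has one over $\Q$. This follows from the Hasse principle
for conics, and from \cite{CQ} when there are extra automorphisms.
Couveignes and Hallouin \cite{CH} showed that the analogous statement fails
for curves in general. Our method gives a descent criterion for QM surfaces
with no polarization fixed (Theorem \ref{thm:unpol}), and for these the
local--global principle fails as well.

\begin{thm} \label{thm:hasse}
There are infinitely many pairwise non-isomorphic simple abelian surfaces
over $\bar\Q$ which are isomorphic to all of their Galois conjugates and
have a model over $\R$ and over every $\Q_p$, but have no model over $\Q$.
\end{thm}

\section{Moduli spaces}

Throughout, $k$ is a field of characteristic $0$ and $G = \Gal(\kbar/k)$.
We write $\End^0(A) = \End(A) \otimes \Q$, and $\Ad g$ for conjugation by
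$g$. Brauer groups are written additively.

\subsection{Fields of definition} \label{sec:fod}
Let $A$ be an abelian variety over $\kbar$. By a \emph{system} for $A$ we
mean a family of isomorphisms $\phi_\sigma : {}^\sigma\! A \to A$, for
$\sigma \in G$, which is continuous. That is, it comes from a model of $A$
over a finite Galois extension $k'/k$ and a family indexed by $\Gal(k'/k)$
with $\phi_1 = 1$. Put
\[ c(\sigma,\tau) = \phi_\sigma \circ {}^\sigma\!\phi_\tau \circ
\phi_{\sigma\tau}^{-1} \in \Aut(A). \]
By Weil's theorem \cite{weil}, the systems with $c = 1$ are exactly those
arising from models of $A$ over $k$. A polarization descends to the model
if the $\phi_\sigma$ respect it.

Call a system \emph{signed} if $c$ takes values in $\{\pm 1\}$. Then $c$
is a continuous $2$-cocycle, with a class
\[ [c] \in H^2(k, \{\pm 1\}) = \Br(k)[2]. \]
This class vanishes if and only if one can achieve $c = 1$ by changing the
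signs of the $\phi_\sigma$. Since $\pm 1$ is central, a signed system
defines a continuous action of $G$ on $\End(A)$ by
\begin{equation} \label{eq:rho}
\rho_\sigma(b) = \phi_\sigma \circ {}^\sigma b \circ \phi_\sigma^{-1},
\end{equation}
and this action is unaffected by changes of sign.

Now let $C/\kbar$ be a genus 2 curve with $\Aut(C) \simeq C_2$ and
$k$-rational moduli point, and let $(A,\lambda)$ be its Jacobian. By the
Torelli theorem, isomorphisms of genus 2 curves correspond bijectively to
isomorphisms of their polarized Jacobians. Hence $A$ has a system which
respects $\lambda$. It is signed, and it is unique up to signs. We call it
the system of $C$.

\begin{lemma} \label{lem:mestre}
The class $[c]$ of the system of $C$ is the class of $\Ob(C)$.
\end{lemma}

\begin{proof}
An extension $K/k$ kills $[c]$ if and only if $C$ has a model over $K$,
hence if and only if $K$ splits $\Ob(C)$. Take for $K$ the function field
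of Mestre's conic. The kernel of $\Br(k) \to \Br(K)$ is generated by
$[\Ob(C)]$ (see \cite[Theorem 5.4.1]{GS}), so $[c]$ is $0$ or $[\Ob(C)]$.
If $[c] = 0$, taking $K = k$ shows that $[\Ob(C)] = 0$ too.
\end{proof}

\subsection{Shimura curves} \label{sec:shimura}
The curve $X/\Q$ is the coarse moduli space of pairs $(A,\iota)$, where $A$
is an abelian surface and $\iota : \calO \hookrightarrow \End(A)$. It is
smooth, projective and geometrically connected. Put
$b^* = \mu^{-1} \bar b \mu$ for $b \in B$. We use the following standard
facts, for which see \cite[Chapter III]{BC}, \cite[Chapter 43]{voight} and
\cite[\S 2]{BFGR}.

\begin{enumerate}
\item[(S1)] Each $(A,\iota)$ over an algebraically closed field of
characteristic $0$ has a unique principal polarization $\lambda$ whose
Rosati involution induces $*$ on $\calO$. This defines a morphism
$\pi : X \to \calA_2$ over $\Q$, with image $\frakX_\mu$.

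\item[(S2)] The automorphisms of $\calO$ are the maps $\Ad g$ with
$g \in \calO$ and $\nrd g = \pm d$ for a positive divisor $d$ of $D$. For
such $g$ one has $g^2 \in d\,\calO^\times$. The class $w_d$ of $\Ad g$ in
$W = \Aut(\calO)/\Ad(\calO^\times)$ depends only on $d$, and the $w_d$ are
distinct. The group $W$ is an elementary abelian $2$-group. It acts
faithfully on $X$ over $\Q$, with $\gamma \in \Aut(\calO)$ sending
$(A,\iota)$ to $(A, \iota \circ \gamma)$.

\item[(S3)] Either $\End(A) = \iota(\calO)$, in which case $A$ is simple,
or $A$ is isogenous to the square of a CM elliptic curve. In the second
case $P = (A,\iota)$ is a CM point, and the commutant of $\iota(\calO)$ is
an order in an imaginary quadratic field $K$. The field $K(P)$ is the ring
class field of this order \cite{shimura67}. In particular there are only
finitely many CM points of any given degree over $\Q$.

\item[(S4)] $X(\R)$ is empty \cite{shimura75}.
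\end{enumerate}

Let $\Gamma$ be the group of automorphisms of $\calO$ which commute with
$*$. The $(-1)$-eigenspace of $*$ is $\Q\mu$, so
\[ \Gamma = \{ \gamma \in \Aut(\calO) : \gamma(\mu) = \pm\mu \}. \]
The next lemma is essentially due to Rotger \cite{rotger}. We include a
proof, since we need $\Gamma$ itself and not only its image in $W$.

\begin{lemma} \label{lem:gamma}
If $\mu$ is not twisting then $\Gamma = \{1, \Ad\mu\}$. If $\mu$ is
twisting then $\Gamma = \{1, \Ad\mu, \Ad\chi, \Ad\mu\chi\}$. In both cases
$\Gamma$ injects into $W$, and $\pi$ induces a birational morphism from
$Y = X/\Gamma$ to $\frakX_\mu$. Every non-CM point of $X$ maps to the
Jacobian of a curve $C$ with $\Aut(C) \simeq C_2$.
\end{lemma}

\begin{proof}
Let $\Ad g \in \Gamma$, with $g$ and $d$ as in (S2). If $g$ commutes with
$\mu$, then $g^2/d$ is a unit of $\Q(\sqrt{-D})$. It equals $\pm 1$ because
$D \ge 6$, so $g$ lies in $\Q$ or $\Q\mu$. If $g$ anticommutes with $\mu$,
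then $g^2 = \pm d$ and $B \simeq (-D, g^2)$. As $B$ is an indefinite
division algebra, $g^2 = d > 1$. This gives the description of $\Gamma$,
and shows that no nontrivial element of $\Gamma$ maps to $w_1$.

By (S1), $\pi$ is $\Gamma$-invariant. Let $(A,\iota)$ be a non-CM point,
and let $(A',\iota')$ have the same image under $\pi$. An isomorphism
$(A',\lambda') \to (A,\lambda)$ carries $\iota'$ to $\iota \circ \gamma$
for some $\gamma \in \Aut(\calO)$. It respects the Rosati involutions, so
$\gamma \in \Gamma$. Thus $Y \to \frakX_\mu$ is generically injective, and
hence birational. In the same way, an automorphism $\iota(u)$ of
$(A,\lambda)$ has $\Ad u \in \Gamma \cap \Ad(\calO^\times) = \{1\}$, so
$u = \pm 1$. Finally $(A,\lambda)$ is a Jacobian because $A$ is simple.
\end{proof}

\section{Endomorphisms and the Mestre conic} \label{sec:conic}

Suppose $G$ acts continuously, through $\rho$, on a finite-dimensional
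$\Q$-vector space $U$. We write
\[ U_\rho = (U \otimes_\Q \kbar)^G \]
for the invariants of the diagonal action. By Galois descent,
$U_\rho \otimes_k \kbar = U \otimes_\Q \kbar$. An invariant algebra
structure or quadratic form on $U$ induces one on $U_\rho$.

\subsection{Twisted quaternion algebras}
Let $A/\kbar$ be an abelian surface with a signed system, and put
$V = \Lie(A)$. Composing the canonical $\sigma$-semilinear map
$V \to \Lie({}^\sigma\! A)$ with the differential of $\phi_\sigma$ gives a
$\sigma$-semilinear bijection $u_\sigma : V \to V$. By construction,
\begin{equation} \label{eq:u}
u_\sigma u_\tau = c(\sigma,\tau)\, u_{\sigma\tau}, \qquad
u_\sigma \, b \, u_\sigma^{-1} = \rho_\sigma(b) \quad (b \in \End^0(A)).
\end{equation}
By the first identity, conjugation by the $u_\sigma$ is a continuous
semilinear action of $G$ on $\End_{\kbar}(V) \simeq M_2(\kbar)$. Its
invariants form a quaternion algebra $H$ over $k$.

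\begin{prop} \label{prop:twist}
The Brauer class of $H$ is $[c]$. If $B' \subseteq \End^0(A)$ is a
$\rho$-stable quaternion $\Q$-subalgebra containing $1$, then
$H \simeq B'_\rho$.
\end{prop}

\begin{proof}
Choose a basis of $V$ and write $u_\sigma = g_\sigma \circ \sigma$ with
$g_\sigma \in \mathrm{GL}_2(\kbar)$. Then $H$ is the twist of $M_2(k)$ by
the image of $(g_\sigma)$ in $\mathrm{PGL}_2(\kbar)$. Its Brauer class is,
up to a sign convention, that of the coboundary
$g_\sigma \, \sigma(g_\tau) \, g_{\sigma\tau}^{-1}$ (see
\cite[\S 4.4]{GS}). By \eqref{eq:u} this coboundary is $c$, and the sign is
immaterial since $2[c] = 0$.

The action of $B'$ on $V$ gives an algebra homomorphism
$B' \otimes_\Q \kbar \to \End_{\kbar}(V)$. The source is simple and both
sides have dimension $4$, so this is an isomorphism. It is $G$-equivariant
by the second identity in \eqref{eq:u}. Now take invariants.
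\end{proof}

The following special case covers most of our applications.

\begin{lemma} \label{lem:symbol}
Let $B' = (a,b)$, with anticommuting generators $i$ and $j$ such that
$i^2 = a$ and $j^2 = b$. Suppose $G$ acts on $i$ and $j$ by the quadratic
characters attached to $\alpha, \beta \in k^\times$ respectively. Then
$B'_\rho \simeq (a\alpha, b\beta)$.
\end{lemma}

\begin{proof}
The elements $i \otimes \sqrt\alpha$ and $j \otimes \sqrt\beta$ are
$G$-invariant. They anticommute, and their squares are $a\alpha$ and
$b\beta$.
\end{proof}

\subsection{The Humbert form} \label{sec:humbert}
Let $(A,\lambda)$ be a principally polarized abelian surface over $\kbar$,
with Picard number $r \le 4$. Let $\dagger$ be the Rosati involution, and
let $\tr$ be the trace on the first homology. The space
\[ S = \{ s \in \End^0(A) : s^\dagger = s, \ \tr s = 0 \} \]
has dimension $r - 1$ (see \cite[\S\S 20--21]{mumford}).

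Each $s \in S$ has trace $0$ on $V$, and $q(s) = s^2$ is a positive
definite quadratic form $S \to \Q$. To check this we may work over $\C$.
There $s$ is self-adjoint for the Hermitian form of $\lambda$, so it is
diagonalizable on $V$ with real eigenvalues $a_1, a_2$. Since
$H_1(A,\C) = V \oplus \bar V$, we have $2(a_1 + a_2) = \tr s = 0$. Hence
$s^2 = a_1^2 = \frac14 \tr(s^2)$.

The \emph{Humbert lattice} of $(A,\lambda)$ is
\[ \Lambda = \{ 2\alpha - \tfrac12 \tr\alpha :
\alpha \in \End(A), \ \alpha^\dagger = \alpha \} \subseteq S. \]
The form $q$ takes integer values on $\Lambda$, where it is the refined
Humbert invariant of Kani \cite{kani}. A signed system respecting $\lambda$
acts on $\Lambda$ by isometries. So we obtain a quadratic space
$(S_\rho, q_\rho)$ over $k$.

\begin{thm} \label{thm:humbert}
Let $C/\kbar$ be a genus $2$ curve with $\Aut(C) \simeq C_2$ and
$k$-rational moduli point. Let $\rho$ be the action defined by its system,
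and let $r$ be the Picard number of $\Jac(C)$. Mestre's conic is
$k$-isomorphic to
\[ q_\rho(x_1,x_2) = x_3^2 \quad \text{if } r = 3, \qquad\qquad
q_\rho(x_1,x_2,x_3) = 0 \quad \text{if } r = 4. \]
\end{thm}

\begin{proof}
By Lemma \ref{lem:mestre} and Proposition \ref{prop:twist},
$\Ob(C) \simeq H$. So Mestre's conic is the conic of the form
$x \mapsto x^2$ on the space $H^0$ of pure quaternions. The natural map
$S \otimes \kbar \to \End_{\kbar}(V)$ is $G$-equivariant, lands in the
trace zero part, and carries $q$ to $x \mapsto x^2$. It is injective
because $q$ is nondegenerate. Taking invariants gives an isometric
embedding of $S_\rho$ in $H^0$.

If $r = 4$, this embedding is onto. If $r = 3$, write
$q_\rho = ax_1^2 + bx_2^2$ in an orthogonal basis. Orthogonal pure
quaternions anticommute, so $H \simeq (a,b)$, whose conic is
$ax_1^2 + bx_2^2 = x_3^2$.
\end{proof}

\begin{rem}
No hypothesis on the order $\End(\Jac(C))$ is needed here, and $\Jac(C)$
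may be isogenous to the square of an elliptic curve. For instance, if
$r = 4$ and the only isometries of $\Lambda$ are $\pm 1$, then $q_\rho$ is
a scalar multiple of $q$. In that case Mestre's conic is simply $q = 0$.
\end{rem}

\section{The obstruction on Shimura curves}

We now prove a pointwise version of Theorem \ref{thm:main}.

Fix a nonzero $\chi \in B$ which anticommutes with $\mu$, and put
$m = \chi^2$. Then $B \simeq (-D,m)$ and $m > 0$. If $\mu$ is twisting, we
take $\chi$ as in the definition of twisting. By Lemma \ref{lem:gamma},
there are characters $\eps_\mu, \eps_\chi : \Gamma \to \{\pm 1\}$ such that
\[ \gamma(\mu) = \eps_\mu(\gamma)\,\mu, \qquad
\gamma(\chi) = \eps_\chi(\gamma)\,\chi \qquad (\gamma \in \Gamma). \]

\begin{thm} \label{thm:points}
Let $y \in Y(k)$ map to the Jacobian of a genus $2$ curve $C$ with
$\Aut(C) \simeq C_2$. Then $\Gamma$ acts freely on the fiber of $X$ over
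$y$, so $G$ acts on this fiber through a homomorphism
$\rho_y : G \to \Gamma$. If $\delta_\mu, \delta_\chi \in k^\times$
correspond to the quadratic characters $\eps_\mu \circ \rho_y$ and
$\eps_\chi \circ \rho_y$, then
\[ \Ob(C) \simeq (-D\delta_\mu,\ m\delta_\chi). \]
\end{thm}

\begin{proof}
Let $P = (A,\iota) \in X(\kbar)$ lie over $y$, and let $\lambda$ be its
polarization from (S1). For $\gamma \in \Gamma$, the polarization attached
to $(A, \iota\circ\gamma)$ is again $\lambda$.

Suppose $\gamma$ fixes $P$. An isomorphism
$(A,\iota) \to (A,\iota\circ\gamma)$ preserves $\lambda$, by the uniqueness
in (S1). It is therefore $\pm 1$, and so $\gamma = 1$. Thus the fiber is a
$\Gamma$-torsor. As $\Gamma$ is abelian and acts over $\Q$, there is a
continuous homomorphism $\rho_y$ with ${}^\sigma\! P = \rho_y(\sigma) P$.

This equality means that there are isomorphisms
$\phi_\sigma : {}^\sigma\! A \to A$ with
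\[ \phi_\sigma \circ {}^\sigma \iota(b) \circ \phi_\sigma^{-1}
= \iota\bigl(\rho_y(\sigma)(b)\bigr) \qquad (b \in \calO). \]
The pair $(A,\iota)$ has a model over a finite Galois extension of $k$, so
we may choose the $\phi_\sigma$ to form a system. They respect the
polarizations by (S1), so this is the system of $C$. The action
\eqref{eq:rho} preserves $\iota(B)$ and is given there by $\rho_y$.
Lemma \ref{lem:mestre} and Proposition \ref{prop:twist} now give
$\Ob(C) \simeq B_{\rho_y}$. We conclude by Lemma \ref{lem:symbol}, with
$i = \mu$ and $j = \chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k = \Q(Y)$, and let $y$ be the generic point. It is not a CM point,
so Theorem \ref{thm:points} applies by Lemma \ref{lem:gamma}. Here $\rho_y$
is the projection of $G$ onto $\Gal(\Q(X)/\Q(Y)) = \Gamma$.

If $\mu$ is not twisting, then $\eps_\mu$ is trivial and $\eps_\chi$ is
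faithful. So we may take $\delta_\mu = 1$ and $\delta_\chi = f$. The class
of $(-D, mf)$ is $[B] + [(-D,f)]$, so any $m$ with $B \simeq (-D,m)$ gives
the same algebra.

If $\mu$ is twisting, then $\ker\eps_\mu$ and $\ker\eps_\chi$ are generated
by $\Ad\mu$ and $\Ad\chi$, which act on $X$ as $w_D$ and $w_m$. So we may
take $\delta_\mu = f_D$ and $\delta_\chi = f_m$.
\end{proof}

\begin{rem} \label{rem:specialize}
Let $y$ be as in Theorem \ref{thm:points}, and suppose that the functions
in Theorem \ref{thm:main} are regular and nonzero at $y$. Evaluating their
square roots at a point of $X$ over $y$ shows that $\Ob(C)$ is obtained by
substituting $y$ into the formula of Theorem \ref{thm:main}.
\end{rem}

\section{Real curves}

Let $\kappa$ denote complex conjugation. We first recall a classical
construction of real QM surfaces (compare \cite{ogg}).

\begin{lemma} \label{lem:real}
Let $g \in \calO$ satisfy $g^2 = d$, where $d > 1$ divides $D$. There are
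infinitely many non-CM points $(A,\iota) \in X(\C)$ such that $A$ has a
real model on which $\kappa$ acts on $\iota(\calO)$ by $\Ad g$.
\end{lemma}

\begin{proof}
The elements of $B \otimes \R \simeq M_2(\R)$ which anticommute with $g$
form a plane. Since $d > 0$, the form $j \mapsto j^2$ is indefinite on this
plane, so it contains uncountably many $j$ with $j^2 = -1$. Right
multiplication by such a $j$ makes $(B \otimes \R)/\calO$ a complex torus
$A_j$. It is an abelian surface, with QM given by left multiplication
\cite[\S 43.6]{voight}.

The map $x \mapsto gxg^{-1}$ preserves $\calO$ and sends $j$ to $-j$. It
therefore induces an antiholomorphic involution of $A_j$, and so a real
model. It conjugates left multiplication by $b$ into left multiplication by
$gbg^{-1}$, as required.

The point of $X(\C)$ obtained from $j$ determines $j$ up to conjugation by
the countable group $\calO^\times$. So we obtain uncountably many points,
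and only countably many of them have CM.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose $\mu$ is not twisting. By Lemma \ref{lem:gamma}, all but finitely
many points of $\frakX_\mu(\C)$ are Jacobians of curves $C$ with
$\Aut(C) \simeq C_2$, and have a single preimage $y \in Y(\C)$. If such a
$C$ has a real model, then $y$ is real. By (S4), $\rho_y(\kappa)$ is
nontrivial, so it equals $\Ad\mu$. Theorem \ref{thm:points} then gives
\begin{equation} \label{eq:hamilton}
\Ob(C) \simeq (-D,-m).
\end{equation}
This is a division algebra over $\R$, a contradiction. So only finitely
many points of $\frakX_\mu$ come from real curves. Each of these curves has
finitely many real forms, as its automorphism group is finite.

Suppose $\mu$ is twisting, and apply Lemma \ref{lem:real} with $g = \chi$.
Since $\Ad\chi$ commutes with $*$, the uniqueness in (S1) shows that
$\lambda$ descends to each of the resulting real models. By
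Lemma \ref{lem:gamma} and the Torelli theorem, these give infinitely many
genus 2 curves over $\R$.
\end{proof}

The exceptional points in the non-twisting case can be bounded explicitly.
For a lattice $M \subseteq S$, let $\det M$ be its Gram determinant for the
bilinear form with $s \cdot s = q(s)$.

\begin{prop} \label{prop:bound}
Suppose $\mu$ is not twisting. Let $(A,\lambda)$ be a principally polarized
abelian surface over $\R$ which lies on $\frakX_\mu$. Then $A_\C$ has
Picard number $4$, and its Humbert lattice satisfies
$\det\Lambda \le 16D^2$.
\end{prop}

\begin{proof}
Choose $\iota : \calO \to \End(A_\C)$ on which the Rosati involution
induces $*$, and put
\[ M = \{ \iota(2\alpha - \trd\alpha) : \alpha \in \calO,\
\alpha^* = \alpha \} \subseteq \Lambda. \]
The restriction of $q$ to $M$ is a binary form of discriminant $-16D$
\cite[\S 3]{LY}, so $\det M = 4D$. Moreover $M$ generates the $\Q$-algebra
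$\iota(B)$.

Suppose $\kappa$ preserves $M \otimes \Q$. Then it preserves $\iota(B)$,
and hence the maximal order $\iota(\calO) = \iota(B) \cap \End(A_\C)$. It
commutes with the Rosati involution, so it acts by an element of
$\Gamma = \{1, \Ad\mu\}$. The identity is excluded by (S4). If $\kappa$
acts by $\Ad\mu$, then $B_\rho \simeq (-D,-m)$ is a division algebra. This
contradicts Proposition \ref{prop:twist}, since $c = 1$ for the system of a
real model.

Hence $M + \kappa M$ has rank $3$, which is the largest possible rank of
$\Lambda$, and $M \cap \kappa M = \Z v$ for some $v \ne 0$. Complete $v$ to
a basis $v, v'$ of $\kappa M$. This is possible because $M$ is primitive in
$\Lambda$, by the maximality of $\calO$. Then $M + \kappa M = M + \Z v'$.
The squared distance from $v'$ to the plane $M \otimes \R$ is at most its
squared distance to the line $\R v$, which is $\det(\kappa M)/q(v)$.
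Therefore
\[ \det\Lambda \le \det(M + \kappa M) \le \frac{(\det M)^2}{q(v)}
\le 16D^2. \qedhere \]
\end{proof}

\begin{cor} \label{cor:nonzero}
For every $D$ and $\mu$, the algebra in Theorem \ref{thm:main} is a
division algebra. If $Y \simeq \PP^1_\Q$, then the points of $Y(\Q)$ which
come from genus $2$ curves over $\Q$ have density $0$ when ordered by
height.
\end{cor}

\begin{proof}
The field $\Q(\sqrt D)$ embeds in $B$, and all maximal orders of $B$ are
conjugate. So there is $g \in \calO$ with $g^2 = D$. By
Lemma \ref{lem:real}, infinitely many non-CM points $P \in X(\C)$ satisfy
${}^\kappa\! P = w_D P$. Their images $y \in Y(\R)$ have
$\rho_y(\kappa) = \Ad\mu$, since this is the element of $\Gamma$ acting as
$w_D$. So the obstruction at each of them is the division algebra
\eqref{eq:hamilton}. A point on the generic conic would specialize at all
but finitely many of these $y$, by Remark \ref{rem:specialize}. This proves
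the first claim.

The second claim follows from a theorem of Serre \cite{serre}: a nonzero
element of $\Br(\Q(t))[2]$ specializes to zero only on a subset of
$\PP^1(\Q)$ of density $0$.
\end{proof}

\section{Unpolarized surfaces}

\subsection{A descent criterion}
Let $A/\kbar$ be an abelian surface such that $R = \End(A)$ is an order in
a quaternion algebra $B'$ over $\Q$. Suppose ${}^\sigma\! A \simeq A$ for
all $\sigma \in G$. For any choice of isomorphisms, \eqref{eq:rho} defines
a homomorphism
\[ \bar\rho : G \to \Out(R) = \Aut(R)/\Ad(R^\times), \]
which does not depend on the choice.

\begin{thm} \label{thm:unpol}
The surface $A$ has a model over $k$ if and only if $\bar\rho$ lifts to a
continuous homomorphism $\rho : G \to \Aut(R)$ such that
$B'_\rho \simeq M_2(k)$. Each such $\rho$ is the Galois action on the
endomorphisms of some model.
\end{thm}

\begin{proof}
A model gives a system with $c = 1$. Its action $\rho$ lifts $\bar\rho$,
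and $B'_\rho$ is split by Proposition \ref{prop:twist}.

Conversely, let $\rho$ be a continuous lift. Choose a finite Galois
extension $k'/k$ over which $A$ and its endomorphisms are defined and
$\rho$ becomes trivial. For each $\sigma \in \Gal(k'/k)$, we can compose an
isomorphism ${}^\sigma\! A \to A$ with a unit of $R$ to get an isomorphism
$\phi_\sigma$ inducing $\rho_\sigma$. Take $\phi_1 = 1$. After enlarging
$k'$, these form a system. Since $\rho$ is a homomorphism, each
$c(\sigma,\tau)$ is a central unit of $R$, so the system is signed. By
Proposition \ref{prop:twist}, $[c] = [B'_\rho]$. If this class vanishes, a
change of signs gives a model with Galois action $\rho$.
\end{proof}

Different lifts of $\bar\rho$ can give different Brauer classes. We now
arrange that at each place some lift is unobstructed, although no lift is
unobstructed over $\Q$.

\subsection{Failure of the local--global principle}
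For the rest of this section $D = 10$.

\begin{lemma} \label{lem:X10}
The curve $X$ has the affine equation $s^2 = -(t^2+2)$, in coordinates for
which $w_{10}(t,s) = (t,-s)$.
\end{lemma}

\begin{proof}
By \cite{kurihara}, $X$ is isomorphic to this conic. The two fixed points
of $w_{10}$ have CM by $\Z[\sqrt{-10}]$ (see \cite{ogg}). By (S4) they
generate an imaginary quadratic field. By (S3), its compositum with
$\Q(\sqrt{-10})$ is the Hilbert class field $\Q(\sqrt{-2},\sqrt5)$. So they
generate $\Q(\sqrt{-2})$, as do the fixed points of $s \mapsto -s$.

An involution of a conic is given by a pure quaternion in the associated
algebra, and its fixed points are defined over the field which that
quaternion generates. The two involutions are therefore conjugate over
$\Q$, by the Skolem--Noether theorem.
\end{proof}

Let $t \in \Q$ and $\delta = -(t^2+2)$. Suppose the point
$(t,\sqrt\delta) = (A,\iota)$ of $X$ does not have CM, and identify
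$\End(A)$ with $\calO$. By Lemma \ref{lem:X10}, $A$ is isomorphic to all of
its conjugates. Moreover $\bar\rho : \Gal(\bar\Q/\Q) \to W$ is the
quadratic character of $\Q(\sqrt\delta)$, with values in
$\langle w_{10} \rangle$.

\begin{lemma} \label{lem:lifts}
As $\rho$ runs over the continuous lifts of $\bar\rho$, the classes
$[B_\rho] \in \Br(\Q)$ which occur are exactly
\[ \beta_e = [B] + [(e,\delta)], \qquad e = \pm 10. \]
\end{lemma}

\begin{proof}
For $e = \pm 10$, the primes $2$ and $5$ ramify in $\Q(\sqrt e)$. So there
is $g \in \calO$ with $g^2 = e$, and $\Ad g$ is an involution of $\calO$
lifting $w_{10}$. It defines a lift $\rho$ of $\bar\rho$. Writing
$B = (e,n)$ with first generator $g$, Lemma \ref{lem:symbol} gives
$B_\rho \simeq (e, n\delta)$. The class of this algebra is $\beta_e$.

Now let $\rho$ be any continuous lift, and let $\Delta$ be its image, which
is finite. The kernel $\calO^\times/\{\pm1\}$ of $\Aut(\calO) \to W$ has no
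element of order $2$. Indeed $B$ is a division algebra, and it does not
contain $\Q(\sqrt{-1})$ because $5$ splits in that field. So $|\Delta|$ is
twice an odd number, and $\Delta$ contains an involution $\Ad g$ lifting
$w_{10}$. The quaternion $g$ is pure, and after scaling it we have
$g^2 = e = \pm 10$.

The fixed field $k'$ of $\rho^{-1}(\langle \Ad g \rangle)$ has odd degree
over $\Q$. By the first paragraph, $[B_\rho]$ and $\beta_e$ agree over
$k'$. Restriction to $k'$ is injective on $\Br(\Q)[2]$, so
$[B_\rho] = \beta_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hasse}]
Let $\ell \equiv 3 \pmod{40}$ be prime, and put $N = 11 \cdot 19 \cdot \ell$.
Each prime factor of $N$ is $3$ modulo $8$, so $N = a^2 + 2b^2$ for some
integers $a$ and $b \ne 0$. Take $t = a/b$. Then $\delta = -N$ up to
squares. Different primes $\ell$ give different quadratic points of $X$. By
(S3), all but finitely many of them are non-CM, and we discard the others.
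A surface with endomorphism ring $\calO$ underlies at most $|W| = 4$ points
of $X$. So we obtain infinitely many pairwise non-isomorphic simple
surfaces $A$.

We compute the ramification of $\beta_{\pm 10}$. We have
$-N \equiv 5 \pmod 8$ and $-N \equiv 3 \pmod 5$, so $2$ and $5$ are inert
in $\Q(\sqrt{-N})$. Since $e$ has valuation $1$ at these primes, $(e,-N)$
ramifies at both, and so $\beta_e$ is unramified at both. At a prime
$p \mid N$, the Hilbert symbol of $(e,-N)$ is the Legendre symbol
$\left(\frac ep\right)$. The symbols at these primes and at the real place
are as follows.
\[
\begin{array}{c|cccc}
 & 11 & 19 & \ell & \infty \\ \hline
e = 10 & -1 & -1 & +1 & +1 \\
e = -10 & +1 & +1 & -1 & -1
\end{array}
\]
All remaining symbols are trivial. Hence $\beta_{10}$ ramifies exactly at
$11$ and $19$, while $\beta_{-10}$ ramifies exactly at $\ell$ and $\infty$.

Both classes are nonzero, so $A$ has no model over $\Q$, by
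Theorem \ref{thm:unpol} and Lemma \ref{lem:lifts}. At any place $v$, at
least one of the two classes vanishes. Restrict the corresponding lift to a
decomposition group at $v$. Theorem \ref{thm:unpol}, applied over $\Q_v$,
then gives a model of $A$ over $\Q_v$.
\end{proof}

\section{Comparisons with known results} \label{sec:compare}

\subsection{Descent theorems}
When $\rho$ is trivial, $B_\rho = B \otimes k$. So Theorem \ref{thm:unpol}
contains the non-CM case of Jordan's theorem \cite{jordan}: a point of
$X(k)$ is represented by a pair $(A,\iota)$ over $k$ if and only if $k$
splits $B$.

Next suppose $k = \Q$, and that $\rho$ factors through
$\Gal(\Q(\sqrt\delta)/\Q)$ and acts by $\Ad g$ with $g^2 = m > 0$. The
condition becomes $B \simeq (m,\delta)$. This is the criterion of
\cite[Theorem 4.5]{BFGR} for surfaces of $\mathrm{GL}_2$-type, which
extended earlier work of Murabayashi.

Guitart \cite{guitart} studied the corresponding problem for building
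blocks up to isogeny. Dieulefait and Rotger \cite{DR} determined the
possible Galois actions on the endomorphisms of a QM surface which is
already defined over $k$. The absence of real curves with \emph{simple}
Jacobian on a non-twisting component is close to their results.
Theorem \ref{thm:real} also has to control the infinitely many CM points.

\subsection{Computed obstructions}
For $D = 6$ and $D = 10$, the obstructions found by Baba and Granath
\cite{BG} are
\[ \bigl(-6j,\ -2(27j+16)\bigr) \qquad \text{and} \qquad
\bigl(-10j,\ -5(2j+25)\bigr), \]
where $j$ is a suitable coordinate on $Y$. These have the form in
Theorem \ref{thm:main}(2), with $m = 2$ and $m = 5$ respectively. Setting
$f_D = j = u^2$ and $f_m = v^2$ gives the conics
\[ v^2 + 27u^2 + 16 = 0 \qquad \text{and} \qquad v^2 + 2u^2 + 25 = 0. \]
They are isomorphic over $\Q$ to the known models $x^2 + y^2 + 3 = 0$ and
$x^2 + y^2 + 2 = 0$ of $X$.

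For a non-twisting component with $D = 51$, Lin and Yang \cite{LY} found an
obstruction of the form $(-51, 5f)$. The algebra $(-51,5)$ has discriminant
$51$, as Theorem \ref{thm:main}(1) requires. Finally, the obstructions for
$D = 6, 10, 22$ are used in \cite{GPSSY} to count QM surfaces of bounded
height. For these discriminants, that paper gives quantitative forms of the
density statement in Corollary \ref{cor:nonzero}.

\section{Beyond surfaces}

The argument of Section \ref{sec:conic} extends in part to higher
dimension. Let $F$ be a totally real field of degree $n$, and let $B'$ be a
totally indefinite quaternion algebra over $F$. Let $A/\kbar$ be an abelian
variety of dimension $2n$ with a signed system, and suppose $B'$ is a
$\rho$-stable subalgebra of $\End^0(A)$ containing $1$. Then $E = F_\rho$
is an \'etale $k$-algebra of degree $n$, and $B'_\rho$ is a quaternion
algebra over $E$.

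\begin{prop}
The image of $[c]$ in $\Br(E)$ is $[B'_\rho]$. If $n$ is odd, then
$[c] = \Cor_{E/k}[B'_\rho]$.
\end{prop}

\begin{proof}
Since $F$ is totally real, $\Lie(A)$ is a sum of planes $V_\nu$ indexed by
the embeddings $\nu : F \to \kbar$. The maps $u_\sigma$ permute these
planes, and the orbits correspond to the factors of $E$. The stabilizer of
$V_\nu$ is the absolute Galois group of the corresponding factor, and
$B' \otimes_{F,\nu} \kbar$ maps isomorphically onto $\End_{\kbar}(V_\nu)$.
So the proof of Proposition \ref{prop:twist}, applied to $V_\nu$, gives the
first claim. Restriction to $E$ followed by corestriction is multiplication
by $n$, and this gives the second.
\end{proof}

When $n$ is even, this determines $[c]$ only modulo the classes split by
$E$. We do not have a formula for $[c]$ itself in that case.

\end{document}
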